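# A last-visit proof of the recurrence trichotomy for open quantum walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bardet, Bernard and Pautrat showed that an irreducible open quantum walk with finite-dimensional internal spaces has one of three recurrence behaviours. Their proof combines a renewal series, the strong Markov property of quantum trajectories and the Perron–Frobenius theorem for completely positive maps. We give a one-page proof that uses only countable additivity and elementary linear algebra, by decomposing trajectories at the last visit to a site. We also correct a misprint in the original statement. As a by-product, the walk is recurrent as soon as, from one initial state at one site, it returns almost surely $d$ times, where $d$ is the dimension at that site.

## 1. The theorem

Let $V$ be a countable set of sites, each carrying a nonzero separable complex Hilbert space $\mathfrak h_i$. An *open quantum walk* [1] is a family of operators $L_{ji}:\mathfrak h_i\to\mathfrak h_j$ with $\sum_j L_{ji}^*L_{ji}=I$ for every $i$. It is *semifinite* if every $\mathfrak h_i$ is finite-dimensional. A *state* is a positive (semidefinite) operator of trace one. It is *faithful* if it is positive definite.

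A *path* $\pi:i\to k$ is a sequence of sites $(i_0,\dots,i_\ell)$ with $i_0=i$ and $i_\ell=k$. Its length is $|\pi|=\ell\ge0$. Put
$$L_\pi=L_{i_\ell i_{\ell-1}}\cdots L_{i_1i_0},$$
with $L_\pi=I$ if $\ell=0$. We write $\pi\gamma$ for $\pi$ followed by $\gamma$, so that $L_{\pi\gamma}=L_\gamma L_\pi$.

The walk is *irreducible* if, for all $i,j$ and every nonzero $\varphi\in\mathfrak h_i$, the vectors $L_\pi\varphi$ with $\pi:i\to j$ span a dense subspace of $\mathfrak h_j$. (The definition in [2] uses only paths of positive length, so it implies this one.)

Let $(x_n)_{n\ge0}$ be the position of the walker, and let $[\pi]$ be the event $\{(x_0,\dots,x_{|\pi|})=\pi\}$. The walk started at $i$ in a state $\rho$ on $\mathfrak h_i$ has the law defined by
$$\mathbb P_{i,\rho}([\pi])=\operatorname{Tr}(L_\pi\rho L_\pi^*)\qquad\text{for all paths }\pi\text{ starting at }i.$$
The process $(x_n)$ is not Markov in general. Set
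$$t_j=\inf\{n\ge1:x_n=j\},\qquad n_j=\#\{n\ge1:x_n=j\}.$$

**Theorem 1** (Bardet–Bernard–Pautrat [2, Theorem 3.1]). *For a semifinite irreducible open quantum walk, exactly one of the following holds.*

1. *For all $i,j,\rho$: $\ \mathbb E_{i,\rho}(n_j)=\infty$ and $\mathbb P_{i,\rho}(t_j<\infty)=1$.*
2. *For all $i,j,\rho$: $\ \mathbb E_{i,\rho}(n_j)<\infty$ and $\mathbb P_{i,\rho}(t_i<\infty)<1$.*
3. *For all $i,j,\rho$: $\ \mathbb E_{i,\rho}(n_j)<\infty$, but there are a site $i$ and states $\rho,\rho'$ on $\mathfrak h_i$ with $\mathbb P_{i,\rho}(t_i<\infty)=1$ and $\mathbb P_{i,\rho'}(t_i<\infty)<1$. Any such $\rho$ is non-faithful.*

The walk is called *recurrent* in case 1 and *transient* otherwise.

**A necessary correction.** In the arXiv text of [2], case 2 reads $\mathbb P_{i,\rho}(t_j<\infty)<1$, with $t_j$ in place of $t_i$. Read literally, that version of the theorem is false. Take the classical nearest-neighbour walk on $\mathbb Z$ that steps right with probability $2/3$, with all $\mathfrak h_i=\mathbb C$. It is transient, so case 1 fails. It reaches $1$ from $0$ almost surely, so the printed case 2 fails. Each site has only one state, so case 3 fails.

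Remark 3.2 of [2] places transient classical chains in case 2, so $t_i$ is what is meant. This is our only change to the statement.

## 2. Earlier proofs and what is new

Carvalho, Guidi and Lardizabal [4, Propositions 6.1 and 6.2] proved partial implications between almost sure return and an infinite expected number of visits. The simplest proof of Theorem 1 that I know of is the original one in [2]. It has four main steps.

- It constructs completely positive first-passage maps and expresses $\mathbb E_{i,\rho}(n_j)$ as a renewal series in these maps (Proposition 3.3, Corollary 3.5).
- An invariant-subspace argument of Fagnola and Rebolledo [8] shows that finiteness of $\mathbb E_{i,\rho}(n_j)$ does not depend on $(i,\rho)$ (Proposition 3.9).
- Compactness of the set of states and the Markov property of the joint position–state process give a geometric bound on returns, and show that finiteness does not depend on $j$ (Proposition 3.7, Corollary 3.10).
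- The Russo–Dye theorem and the Perron–Frobenius theorem of Evans and Høegh-Krohn [7], applied to the first-return map, turn an infinite expectation into almost sure return (Proposition 3.12).

The continuous-time analogue, by Bardet, Bringuier, Pautrat and Pellegrini, also uses the spectral theory of the first-return map [3, Proposition 3.9]. It has a further step that passes from almost sure return to almost sure hitting of other sites [3, Proposition 3.10].

**What is new.** Section 3 proves Theorem 1 without any of these steps and without quoting any result about quantum channels or Markov chains. It rests on one identity and two short lemmas, which treat all starting points, states and target sites at once. Section 4 gives two additions that I have not found in the literature: a dichotomy that needs only one finite-dimensional site, and a sharp recurrence test from a single initial state.

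**Credit for ideas.** Decomposition at the last visit is a classical device for Markov chains [5, 10]. The quantum obstacle is that the escape probability becomes a matrix, which can be nonzero and yet singular. Lemma 3 handles this by appending finitely many fixed paths. That step is a finite, elementary relative of the averaging of summable operators in noncommutative potential theory; see [8] and [9, Lemma 4.1]. Potential theory for quantum walks is also the subject of the recent paper [6], whose full text I have not seen.

## 3. Proof of Theorem 1

### The last-visit identity

Let $F(k,j)$ be the set of paths $k\to j$ of positive length with no intermediate visit to $j$. Define the *escape operator* on $\mathfrak h_k$ by
$$Q_{jk}=I-\sum_{\gamma\in F(k,j)}L_\gamma^*L_\gamma,\qquad\text{and put } Q_j=Q_{jj}.$$
For a unit vector $\varphi$, the numbers $\|L_\gamma\varphi\|^2$ are the probabilities of the disjoint events $[\gamma]$ under $\mathbb P_{k,|\varphi\rangle\langle\varphi|}$. Hence the series converges and $0\le Q_{jk}\le I$.

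For $\pi:i\to k$, let $A_j(\pi)$ be the event that the walk follows $\pi$ and does not visit $j$ at any time $n>|\pi|$. It is obtained from $[\pi]$ by removing the disjoint events $[\pi\gamma]$, $\gamma\in F(k,j)$. Therefore
$$\mathbb P_{i,\rho}(A_j(\pi))=\operatorname{Tr}(Q_{jk}L_\pi\rho L_\pi^*).\tag{1}$$
For $|\pi|=0$ this reads $\mathbb P_{i,\rho}(t_j=\infty)=\operatorname{Tr}(Q_{ji}\rho)$.

Say that *$j$ has a last visit* if the set $\{n\ge0:x_n=j\}$ is finite and nonempty. When $\pi$ ends at $j$, the event $A_j(\pi)$ says that $\pi$ is the trajectory up to this last visit. These events are disjoint, so
$$\sum_{\pi:i\to j}\operatorname{Tr}(Q_jL_\pi\rho L_\pi^*)=\mathbb P_{i,\rho}(j\text{ has a last visit})\le1.\tag{2}$$

### Two lemmas

**Lemma 2.** *If $Q_j=0$, then $\mathbb P_{i,\rho}(n_j=\infty)=1$ for all $i,\rho$.*

*Proof.* By (2), from any start, $j$ almost surely has no last visit. It therefore suffices to show that $j$ is almost surely visited, that is, that $Q_{ji}=0$.

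Take a unit vector $\varphi\in\mathfrak h_j$ and a path $\pi:j\to i$. On $A_j(\pi)$ the walk is at $j$ at time $0$ and never after time $|\pi|$, so $j$ has a last visit. By (1),
$$\langle L_\pi\varphi,Q_{ji}L_\pi\varphi\rangle=\mathbb P_{j,|\varphi\rangle\langle\varphi|}(A_j(\pi))=0.$$
Since $Q_{ji}\ge0$, it annihilates all the vectors $L_\pi\varphi$. By irreducibility, $Q_{ji}=0$. ∎

**Lemma 3.** *If $Q_j\ne0$ for some $j$, then $\sup_{i,\rho}\mathbb E_{i,\rho}(n_k)<\infty$ for every $k$.*

*Proof.* Let $0\ne\varphi\in\mathfrak h_k$. By irreducibility, the vectors $L_\gamma\varphi$ with $\gamma:k\to j$ do not all lie in $\ker Q_j$. So the kernels of the positive operators $L_\gamma^*Q_jL_\gamma$ intersect in $\{0\}$. As $\dim\mathfrak h_k<\infty$, finitely many of these kernels already intersect in $\{0\}$. Thus there are paths $\gamma_1,\dots,\gamma_m:k\to j$ and $c>0$ with
$$\sum_{r=1}^m L_{\gamma_r}^*Q_jL_{\gamma_r}\ge cI.$$
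For all $i,\rho$ it follows that
$$c\,\mathbb E_{i,\rho}(n_k)\le c\sum_{\pi:i\to k}\operatorname{Tr}(L_\pi\rho L_\pi^*)\le\sum_{r=1}^m\ \sum_{\pi:i\to k}\operatorname{Tr}\big(Q_jL_{\pi\gamma_r}\rho L_{\pi\gamma_r}^*\big)\le m.$$
The first inequality holds because the sum over $\pi$ equals $\sum_{n\ge0}\mathbb P_{i,\rho}(x_n=k)$. The last follows from (2), because for fixed $r$ the paths $\pi\gamma_r:i\to j$ are distinct. ∎

### Conclusion

The three cases clearly exclude one another. If every $Q_j$ is zero, Lemma 2 gives case 1.

Otherwise, Lemma 3 shows that all the expectations $\mathbb E_{i,\rho}(n_j)$ are finite. Lemma 2 then forces $Q_i\neq0$ for every $i$. Hence
$$\mathbb P_{i,\rho}(t_i<\infty)=1-\operatorname{Tr}(Q_i\rho)$$
is less than $1$ whenever $\rho$ is faithful. If it is less than $1$ for all $i$ and $\rho$, we are in case 2. If it equals $1$ for some $i$ and $\rho$, then $\rho$ is not faithful, and we are in case 3 with $\rho'=I/\dim\mathfrak h_i$. This proves Theorem 1. ∎

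The proof also identifies the three cases. In case 1 all the $Q_i$ vanish. In case 2 they are all invertible. In case 3 they are all nonzero and at least one is singular.

## 4. Complements

Nothing in this section is needed for Theorem 1.

### One finite-dimensional site is enough

**Proposition 4.** *Consider an irreducible open quantum walk for which at least one $\mathfrak h_k$ is finite-dimensional. Exactly one of the following holds.*

- *(a) $\mathbb P_{i,\rho}(n_j=\infty)=1$ for all $i,j,\rho$.*
- *(b) $\sup_{i,\rho}\mathbb E_{i,\rho}(n_k)<\infty$ for every $k$ with $\dim\mathfrak h_k<\infty$.*

*Proof.* In any dimension, the partial sums in the definition of $Q_{jk}$ increase and are bounded by $I$, so they converge strongly. Identities (1) and (2) then hold by monotone convergence.

The proofs of both lemmas use irreducibility only through the fact that a bounded operator vanishing on a set with dense span is zero. Lemma 2 uses no assumption on dimensions, and Lemma 3 uses only $\dim\mathfrak h_k<\infty$ for the target site $k$. So (a) holds if all $Q_j$ vanish, and (b) holds otherwise. The existence of a finite-dimensional site makes (a) and (b) incompatible. ∎

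This strengthens [2, Proposition 3.12]. That result also assumes that the starting site is finite-dimensional, and it concludes only almost sure return to the target site.

### Recurrence is decided by $d$ returns

In case 3, one almost sure return from a given state does not imply recurrence. The next result says how many returns do. For $d=1$ it is the classical criterion.

**Proposition 5.** *Consider a semifinite irreducible open quantum walk. Fix any site $i$ and any state $\rho$ on $\mathfrak h_i$, and let $d=\dim\mathfrak h_i$. The walk is recurrent if and only if $\mathbb P_{i,\rho}(n_i\ge d)=1$.*

*Proof.* If the walk is recurrent, then $Q_i=0$ and Lemma 2 applies.

Suppose it is transient, so that $Q_i\ne0$. Choose a unit vector $\varphi$ and $\lambda>0$ with $\rho\ge\lambda|\varphi\rangle\langle\varphi|$. Let $W_r$ be the span of the vectors $L_\pi\varphi$ over the paths $\pi:i\to i$ that return to $i$ at most $r$ times. Then
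$$W_0=\mathbb C\varphi,\qquad W_{r+1}=W_r+\sum_{\gamma\in F(i,i)}L_\gamma W_r.$$
This chain increases strictly until it becomes constant, and its union is $\mathfrak h_i$ by irreducibility. Hence $W_{d-1}=\mathfrak h_i$.

So some path $\pi:i\to i$ with at most $d-1$ returns satisfies $Q_iL_\pi\varphi\ne0$. By (1),
$$\mathbb P_{i,\rho}(n_i\le d-1)\ge\mathbb P_{i,\rho}(A_i(\pi))\ge\lambda\langle L_\pi\varphi,Q_iL_\pi\varphi\rangle>0.\qquad∎$$

**The number $d$ is optimal.** We adapt [2, Example 5.2]. Let $V=\{0,1,2,\dots\}$. Let $\mathfrak h_0=\mathbb C^d$ have orthonormal basis $e_1,\dots,e_d$, put $e_0=0$, and let $\mathfrak h_n=\mathbb C$ for $n\ge1$. Define
$$L_{00}e_r=e_{r-1},\qquad L_{10}\varphi=\langle e_1,\varphi\rangle,\qquad L_{01}z=\sqrt{1/3}\;z\,e_d,$$
$$L_{n+1,n}=\sqrt{2/3},\qquad L_{n,n+1}=\sqrt{1/3}\qquad(n\ge1),$$
and let all other transitions be zero.

This walk is irreducible. Indeed, $L_{10}L_{00}^{r-1}\varphi=\langle e_r,\varphi\rangle$, the positive sites communicate, and the ranges of the maps $L_{00}^sL_{01}$ span $\mathfrak h_0$.

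On the positive sites it is a classical biased walk, which reaches $0$ from $1$ with probability $1/2$. Thus $Q_0=\tfrac12|e_1\rangle\langle e_1|\ne0$, and the walk is transient. Yet when started at $0$ in the state $|e_d\rangle\langle e_d|$, it stays at $0$ at times $1,\dots,d-1$, so $n_0\ge d-1$ almost surely. For $d\ge2$ this walk is in case 3.

## References

Statement numbers refer to the arXiv versions where these are listed.

[1] S. Attal, F. Petruccione, C. Sabot, I. Sinayskiy, *Open quantum random walks*, J. Stat. Phys. 147 (2012), 832–852.

[2] I. Bardet, D. Bernard, Y. Pautrat, *Passage times, exit times and Dirichlet problems for open quantum walks*, J. Stat. Phys. 167 (2017); arXiv:1610.06772.

[3] I. Bardet, H. Bringuier, Y. Pautrat, C. Pellegrini, *Recurrence and transience of continuous-time open quantum walks*, arXiv:1803.03436.

[4] S. L. Carvalho, L. F. Guidi, C. F. Lardizabal, *Site recurrence of open and unitary quantum walks on the line*, arXiv:1607.07218.

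[5] K. L. Chung, *Markov Chains with Stationary Transition Probabilities*, 2nd ed., Springer, 1967.

[6] A. Dhahri, C. K. Ko, F. Mukhamedov, H. J. Yoo, *Potential theory for quantum random walks associated with transition operation matrices*, J. Math. Anal. Appl. 562 (2026), 130737.

[7] D. E. Evans, R. Høegh-Krohn, *Spectral properties of positive maps on $C^*$-algebras*, J. London Math. Soc. (2) 17 (1978), 345–355.

[8] F. Fagnola, R. Rebolledo, *Transience and recurrence of quantum Markov semigroups*, Probab. Theory Related Fields 126 (2003), 289–306.

[9] A. Gärtner, B. Kümmerer, *A coherent approach to recurrence and transience for quantum Markov operators*, arXiv:1211.6876.

[10] G. F. Lawler, V. Limic, *Random Walk: A Modern Introduction*, Cambridge University Press, 2010.
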